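\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Et}{\tilde{\mathbb{E}}}
\newcommand{\Pt}{\tilde{\mathbb{P}}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\trans}{\mathrm{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A recombination threshold for quasi-linkage equilibrium\\ and the coupled Wright-Fisher diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coupled Wright-Fisher diffusion describes allele frequencies at $L$ loci under pairwise selection. It rests on quasi-linkage equilibrium, which requires a large recombination rate $\rho$. In this paper the order of the required rate, under free recombination, is shown to be $\sqrt{L\log L}$. If the population starts in linkage equilibrium and $\rho\ge C_0\sqrt{L\log L}$, then the frequencies at every bounded set of loci follow the coupled Wright-Fisher diffusion, the components of the genetic variance stay close to their linkage equilibrium values, and the linkage disequilibria obey Kimura's formula on average. This holds for every interaction network with bounded total selection per locus, with several alleles and parent dependent mutation. The best previous condition, for a mean-field model, was $\rho\gg L^2\log L$. Conversely, whenever the fitness variance is of order $L$, quasi-linkage equilibrium fails for $\sqrt L\le\rho\le\kappa\sqrt{L\log L}$ and all $\kappa$ below an explicit constant. For additive fitness, this constant is the one predicted in statistical physics for the emergence of large clones. Genetic drift is essential to the result, since without it a rate of order $L$ may be needed.
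\end{abstract}

\section{Introduction}

The coupled Wright-Fisher diffusion of Aurell, Ekeberg and Koski \cite{AEK} models the allele frequencies at $L$ loci that interact through pairwise selection. Its dual process, a system of coupled ancestral selection graphs, was derived by Favero, Hult and Koski \cite{FHK}. The model is meant for the detection of co-evolving loci in genome-wide data from recombining bacteria, as in \cite{Skwark}. It replaces a large recombination rate $\rho$ by an infinite one, so that haplotypes need not be followed. In such data $L$ is also large, and each locus is weakly associated with very many other selected loci. One therefore needs to know how large $\rho$ must be in terms of $L$.

The regime in which these associations stay weak is Kimura's quasi-linkage equilibrium \cite{Kimura}. It also underlies the inference of epistasis from linkage disequilibrium, see \cite{NS11,ZA}. For a fixed number of loci it is well understood. See \cite{NHB} for deterministic models, \cite{EN,EL} for diffusion limits under loose linkage, and \cite{BS,JFS,Alberti} for expansions of neutral sampling distributions in powers of $1/\rho$.

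For a growing number of loci, the closest work is that of Courau, Lambert and Schertzer \cite{CLS}. They consider two alleles per locus and a fitness that is a linear or quadratic function of one additive trait. They prove that the allele frequencies converge to McKean-Vlasov diffusions, and that the trait variance converges, uniformly in time after an initial layer, to its linkage equilibrium value. Under free recombination their condition is $\rho\gg L^2\log L$. They leave the optimal scaling open, and point to $\rho$ of order $L$, where recombination is comparable with the range of the fitness function, as the place of a phase transition. In statistical physics, Neher and Shraiman \cite{NS09} and Neher, Vucelja, M\'ezard and Shraiman \cite{NVMS} describe a transition from quasi-linkage equilibrium to a population with large clones. Their arguments are not rigorous, and they concern models in which the fitness of a recombinant is drawn from a prescribed Gaussian law.

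In this paper the optimal scaling is determined for free recombination. Theorem \ref{thm:upper} establishes quasi-linkage equilibrium, with error bounds, for $\rho\ge C_0\sqrt{L\log L}$. It covers sparse networks as well as mean-field interactions, including the fitness functions of \cite{CLS}. Theorem \ref{thm:lower} and Corollary \ref{cor:lower} show that the order $\sqrt{L\log L}$ cannot be lowered for any fitness function whose variance is of order $L$. Unlike in \cite{CLS}, other recombination mechanisms and initial states far from linkage equilibrium are not covered by the approximation.

Section \ref{prelim} introduces the model and Section \ref{outline} explains the method. The results are stated in Section \ref{main} and proved in Section \ref{proofs}. Section \ref{example} contains two examples, one of which shows the role of genetic drift. Two auxiliary estimates are collected in the Appendix.

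\section{Preliminaries on the haplotype diffusion}\label{prelim}

Locus $l$ has $M_l$ alleles, and $M=\sum_lM_l$. The set $\mathcal S\subset[0,1]^M$ consists of the vectors $x=(x^{(1)},\dots,x^{(L)})$ whose blocks are probability vectors. Its vertices form the set $\mathcal H$ of haplotypes. Coordinates carry a single index when the locus is immaterial. The norms $|\cdot|$, $|\cdot|_1$, $|\cdot|_\infty$ are the Euclidean, $\ell^1$ and maximum norms. For $x\in\mathcal S$, let $\Pi_x$ be the law on $\mathcal H$ with independent blocks and mean $x$. This is the state of linkage equilibrium.

A number $K\ge2$ is fixed throughout. A \emph{trait} is a function $x\mapsto h\cdot x+\frac12x\cdot Jx$, where $J$ is symmetric, has zero diagonal blocks, and
\begin{equation}\label{K}
|h_i|+\sum_{j=1}^M|J_{ij}|\le K,\qquad i=1,\dots,M .
\end{equation}
A trait is affine in each block, and it changes by at most $2K$ when one block changes. It is assumed that the fitness $V(x)=h\cdot x+\frac12x\cdot Jx$ is a trait, that $M_l\le K$, and that the rate $u^{(l)}_{ij}$ of mutation from $i$ to $j$ at locus $l$ is at most $K$. Let $A$ be the generator of the mutation chain on $\mathcal H$, and let $U$ be the block diagonal matrix with $A\sigma=U\sigma$. The coupled Wright-Fisher diffusion $\hat X$ has generator
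\[
\mathcal LF=(Ux+D\nabla V)\cdot\nabla F+\tfrac12\tr(D\nabla^2F),
\]
where $D=D(x)$ is the covariance matrix of $\Pi_x$. Its semigroup is denoted by $P_t$.

When $\rho$ is finite, the state of the population is a probability measure $p$ on $\mathcal H$. For a function $f$ of one or several haplotypes, $\av f$ denotes the integral with respect to $p$ in each argument. Put
\[
x=\av\sigma,\qquad \xi(\sigma)=\sigma-x,\qquad \Sigma=\av{\xi\xi^\trans}.
\]
The matrix $\Sigma-D$ has zero diagonal blocks, and its entries are the linkage disequilibria. Under free recombination a child takes each locus from either parent with probability $1/2$, independently, and so it has law $Rp=\av{\Pi_{(\sigma+\sigma')/2}}$. For a smooth function $F$ of $p$, define
\[
\partial^jF(\tau)=\frac{\ud^j}{\ud\theta^j}F\big(p+\theta(\delta_\tau-p)\big)\Big|_{\theta=0},
\qquad \mathcal RF=\int\partial F\,\ud(Rp).
\]
The haplotype diffusion $(p_t)$, with law $\Pp$ and filtration $(\mathcal F_t)$, has generator
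\begin{equation}\label{gen}
\mathcal GF=\tfrac12\av{\partial^2F}+\av{A\,\partial F}+\av{V\partial F}+\rho\,\mathcal RF .
\end{equation}
The four terms describe genetic drift, mutation, selection and recombination. The martingale problem is well posed, see \cite{Ethier} and \cite[Ch.~8]{EK}. The martingale part of $F(p_t)$ has quadratic variation $\int\av{(\partial F)^2}\ud t$. In particular, the allele frequencies $X_t=x(p_t)$ have drift $UX+\av{\xi V}$ and covariation $\Sigma\,\ud t$.

Two standard facts will be used. First, if loci on which $V$ does not depend are discarded, the result is again a haplotype diffusion. Second, by Girsanov's theorem (cf.\ \cite{Dawson}), replacing $V$ in \eqref{gen} by $V+f_t$, with $f_t$ bounded and progressively measurable, amounts to weighting $\Pp$ by the stochastic exponential of a martingale with quadratic variation $\int\Var_{p_t}(f_t)\ud t$.

For a trait $W$ with matrix $J^W$, let
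\begin{equation}\label{abe}
a(\sigma)=\nabla W(x)\cdot\xi(\sigma),\qquad
b(\sigma,\sigma')=\xi(\sigma)\cdot J^W\xi(\sigma'),\qquad
e(\sigma)=\tfrac12b(\sigma,\sigma).
\end{equation}
Then $W(\sigma)=W(x)+a(\sigma)+e(\sigma)$ is the decomposition into additive and epistatic parts. Given a second trait $\tilde W$, the components of the genetic covariance are
\[
\mathbf q(p)=(q_1,\dots,q_5)=\big(\av{a\tilde a},\ \av{a\tilde e},\ \av{b\tilde b},\ \av e\av{\tilde e},\ \av{e\tilde e}\big).
\]
Unless another trait is named, $W=\tilde W=V$. In linkage equilibrium the fitness variance is $L(v_A(x)+v_E(x))$, where
\[
v_A=\frac1L\nabla V\cdot D\nabla V,\qquad v_E=\frac1{2L}\tr(JDJD).
\]
Finally, a \emph{sampling function of order $n$} is a polynomial
\begin{equation}\label{sampling}
F(x)=\sum_{i_1,\dots,i_n}f(i_1,\dots,i_n)\,x^{(l_1)}_{i_1}\cdots x^{(l_n)}_{i_n},\qquad 0\le f\le1,
\end{equation}
in which the loci $l_1,\dots,l_n$ need not be distinct.

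\section{Outline of the derivation}\label{outline}

The drifts of $X$ and $\hat X$ differ by the derivative of
\begin{equation}\label{I}
I_t=\int_0^t\big(\av{\xi V}-D\nabla V(X_u)\big)\,\ud u .
\end{equation}
The aim is to show that each coordinate of $I$ is small. When $\rho\ll L$ there are two obstacles.

The first is that some haplotypes have an advantage much larger than $\rho$, so that recombination cannot stop them once they are established. To handle this, selection is truncated at a small multiple of $\rho$. In the truncated model, moments of order $\log L$ are bounded by following the pedigree of a sampled individual. They show that the truncation affects only a negligible mass. By Girsanov's theorem, the truncated and the original models are then close in total variation. This is where genetic drift is used.

The second is that the integrand in \eqref{I} need not be small, so the cancellation has to come from averaging in time. A corrector gains a factor $\sqrt L/\rho$, which near the threshold is only logarithmic. The remainder is controlled for all loci together by an energy estimate. A bound for each single locus follows by making that locus neutral and adding $L$ copies of it. The dual process then turns this bound into an estimate for transition probabilities, with no further dependence on $L$.

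The converse rests on a simple calculation, which is similar to those in \cite{NVMS}. During one unit of time about $L$ recombinants found clones of size $L^{-1/2}$. The best of them has an advantage of about $\sqrt{2(v_A+v_E)L\log L}$. It loses descendants to recombination at rate $\rho$, while the mean fitness gains on it at speed $v_AL$. If its advantage exceeds $\rho+\sqrt{v_AL\log L}$, it grows by a factor larger than $\sqrt L$, which is impossible. Hence one of the assumptions behind this calculation must fail.

\section{A threshold for quasi-linkage equilibrium}\label{main}

Consider a sequence of models with $L\to\infty$, each started from a state $\Pi_x$, and let $\hat X_0=x$. The sequence is said to be in \emph{quasi-linkage equilibrium on $[0,T]$} if the following two properties hold.
\begin{itemize}
\item[(Q1)] For every $n$, the Prokhorov distance between the laws of $(X^{(l_1)},\dots,X^{(l_n)})$ and of $(\hat X^{(l_1)},\dots,\hat X^{(l_n)})$, as continuous paths on $[0,T]$, tends to zero uniformly in $l_1,\dots,l_n$.
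\item[(Q2)] $\sup_{t\le T}|\mathbf q(p_t)-\mathbf q(\Pi_{X_t})|/L$ tends to zero in probability.
\end{itemize}
These are the analogues, for a general network, of the two conclusions of \cite{CLS}.

\begin{theorem}\label{thm:upper}
There is a constant $C_0=C_0(K)$, and for each $T>0$ a constant $C=C(K,T)$, with the following property. Let $L\ge2$, let $p_0=\Pi_x$ for some $x\in\mathcal S$, and suppose that
\[
\rho\ge C_0\sqrt{L\log L}.
\]
Put $\varepsilon=\sqrt L/\rho+\rho^{-1/3}$.
\begin{itemize}
\item[(i)] For every sampling function $F$ of order $n$ and all $0\le t_0\le t\le T$,
\[
\E\big|\,\E[F(X_t)\mid\mathcal F_{t_0}]-P_{t-t_0}F(X_{t_0})\big|\le Cn^6\varepsilon .
\]
\item[(ii)] For any two traits $W,\tilde W$, with probability at least $1-C\rho^{-10}$, for all $t\le T$,
\[
\max_{i,j}|\Sigma_{ij}(p_t)-D_{ij}(X_t)|\le C\varepsilon,\qquad
|\mathbf q(p_t)-\mathbf q(\Pi_{X_t})|\le CL\varepsilon .
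\]
\end{itemize}
Every sequence of such models with $L\to\infty$ is in quasi-linkage equilibrium on $[0,T]$.
\end{theorem}

The interactions are not required to be weak compared with mutation or genetic drift, and the mutation rates may vanish. A first consequence is Kimura's formula $\Sigma^{(lr)}\approx\frac2\rho D^{(l)}J^{(lr)}D^{(r)}$, which is used to infer $J$ from data \cite{NS11,ZA}. It holds after averaging over time and over a network of pairs of loci.

\begin{corollary}\label{cor:kimura}
Under the assumptions of Theorem \ref{thm:upper}, if $J'$ is the matrix of a trait, then
\[
\E\left|\frac1L\int_0^T\tr\Big[J'\Big(\frac\rho2\Sigma-DJD\Big)\Big]\ud t\right|\le C\big(\varepsilon+L^{-1/2}\big).
\]
\end{corollary}

In the converse, $\av{aV}=q_1+q_2$ is the response of $V(X_t)$ to selection. It equals $Lv_A$ in linkage equilibrium. When $J=0$ it is the variance of fitness.

\begin{theorem}\label{thm:lower}
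Let $v,w,\kappa,\Lambda>0$ satisfy $\kappa+\sqrt w<\sqrt{2v}$. There is $\delta>0$ such that the following holds for all large $L$, uniformly over the models. Suppose that $\sqrt L\le\rho\le\kappa\sqrt{L\log L}$ and that $x^*\in\mathcal S$ satisfies $v_A(x^*)+v_E(x^*)\ge v$. Let
\[
\mathcal O=\big\{p:\ |x-x^*|_1\le\delta L,\quad \av{aV}\le wL,\quad \av{a^2}+\av{e^2}+\av{b^2}\le\Lambda L\big\}.
\]
Then, for every initial state, $\Pp(p_t\in\mathcal O\text{ for all }t\le L^{-\delta})\le\exp(-L^\delta)$.
\end{theorem}

\begin{corollary}\label{cor:lower}
Consider a sequence of models started from $\Pi_x$, with $L\to\infty$, $v_A(x)\to\bar v_A$, $v_E(x)\to\bar v_E$ and $\bar v_A+\bar v_E>0$. If
\[
\sqrt L\le\rho\le\kappa\sqrt{L\log L}\qquad\text{for some}\qquad
\kappa<\kappa_*:=\sqrt{2(\bar v_A+\bar v_E)}-\sqrt{\bar v_A},
\]
then the sequence is not in quasi-linkage equilibrium on any interval $[0,T]$.
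\end{corollary}

Since $\kappa_*>0$, the two theorems identify the order of the threshold, including the logarithm. To compare with \cite{NVMS}, consider a population of size $N_e$, with recombination probability $r$ and fitness standard deviation $\varsigma$ per generation. Then $\rho=N_er$ and $L(v_A+v_E)=(N_e\varsigma)^2$. For additive fitness, $\kappa_*$ corresponds to $r=(\sqrt2-1)\varsigma\sqrt{2\log(N_e\varsigma)}$, which is the value predicted in \cite[Eq.~(18)]{NVMS}.

Some questions remain open. The constant $C_0$ is not matched with $\kappa_*$. Corollary \ref{cor:lower} shows that (Q1) and (Q2) cannot both hold, but it does not decide whether (Q1) alone can survive. The range $\rho<\sqrt L$, which is not needed for optimality, is not treated.

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{thm:upper}}

Below, $C_*$ denotes absolute constants and $C$ denotes constants that depend on $K$. In bounds on probabilities and expectations after Step 2, $C$ may also depend on $T$. A small absolute constant $\eta\le1/12$ is chosen first, then a constant $\Lambda=\Lambda(K)\ge1$, and finally $C_0$. Dependence on $\Lambda$ is displayed until $\Lambda$ is fixed in Step 3. Adding loci with a single allele changes nothing, so $L$ may be assumed larger than any given function of $K$.

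\paragraph{Step 1. Truncated selection.}
Let $\bar V=V-\av V$, let $\chi$ be the projection of $\mathbb R$ onto $[-\eta\rho/2,\eta\rho/2]$, and put
\[
s=\min\Big(1,\Lambda\sqrt{L/\av{\bar V^2}}\Big)\big(\chi(\bar V)-\av{\chi(\bar V)}\big).
\]
This function is continuous in $p$, and
\begin{equation}\label{s}
\av s=0,\qquad|s|\le\eta\rho,\qquad\av{s^2}\le\Lambda^2L,\qquad\av{s^4}\le16\av{\bar V^4}.
\end{equation}
Let $\Pt$ be the Girsanov transform of $\Pp$ on $[0,T]$ that replaces $V$ by $s$ in \eqref{gen}. Under $\Pt$ the drift of $F(p_t)$ is $\dot F+\frac12\av{\partial^2F}$, where
\[
\dot F=\av{(A+s)\partial F}+\rho\,\mathcal RF .
\]
The dot obeys the chain rule. If $F$ also has haplotype arguments, they are held fixed in $\partial F$ and $\dot F$.

One has $\dot x=Ux+\av{s\xi}$, and hence
\begin{equation}\label{xdot}
|c\cdot\dot x|\le CL+\Lambda\sqrt{L\,c\cdot\Sigma c}\qquad\text{if }|c|_\infty\le K .
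\end{equation}
Moreover, $\partial\Sigma=\xi\xi^\trans-\Sigma$, $\partial^2\Sigma=-2\xi\xi^\trans$ and $\mathcal R\Sigma=-\frac12(\Sigma-D)$. For every vector $c$,
\[
A(c\cdot\xi)^2\le2(c\cdot\xi)(c\cdot U\sigma)+C|c|^2\le C\sqrt L\big((c\cdot\xi)^2+|c|^2\big).
\]
Since $D\preceq\mathrm{Id}$, it follows that, in the order of symmetric matrices,
\begin{equation}\label{Sigmadot}
\dot\Sigma\preceq\rho\,(\mathrm{Id}-\Sigma/3).
\end{equation}

A \emph{form of degree $j$} is a linear combination of products of $j$ factors $a$ and $b$ from \eqref{abe}, possibly belonging to different traits. Arguments may be repeated, and some of them may be integrated against $p$. The \emph{size} of a form is the sum of the absolute values of its coefficients. When $p$ is replaced by $p+\theta(\delta_\tau-p)$, the factors become
\begin{align*}
&a(\sigma)+\theta\big(b(\sigma,\tau)-a(\tau)\big)-\theta^2b(\tau,\tau),\\
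&b(\sigma,\sigma')-\theta\big(b(\sigma,\tau)+b(\tau,\sigma')\big)+\theta^2b(\tau,\tau).
\end{align*}
Thus $\partial$ and $\partial^2$ preserve forms of degree $j\le4$, and they multiply the size by at most $C_*$. By the inequalities of Jensen and H\"older, a form $f$ of degree $j\le4$ and size at most $C_*$ satisfies
\begin{equation}\label{holder}
\|f\|_{r/j}\le C_*\max\big(\|a\|_r,\|b\|_r,\|e\|_r\big)^j,\qquad r\ge j,
\end{equation}
where the maximum includes all traits involved. This holds for the norms $\av{|f|^r}^{1/r}$ at a fixed $p$. It also holds for the norms $\|f\|_r=(\Et\av{|f|^r})^{1/r}$ at a fixed time, and this is the meaning of $\|\cdot\|_r$ from now on.

\paragraph{Step 2. Moments of order $\log L$.}

\begin{lemma}\label{lem:moments}
There is an absolute $c_*\in(0,1)$ such that, with $k=\lfloor c_*\log L\rfloor$, every trait satisfies
\[
\|a\|_{2k}+\|b\|_{2k}+\|e\|_{2k}\le C\sqrt{kL},\qquad t\le T .
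\]
\end{lemma}

\begin{proof}
In this proof $J$ is the matrix of the trait $W$. Let $B_0\ge1$ be a large absolute constant, and let $N$ be the power of $2$ with $B_0k\le N<2B_0k$. Consider the finitely many vectors $\alpha=(\alpha_1,\dots,\alpha_n)$, $n\ge0$, with $\alpha_i\in\{1,\frac12,\frac14,\dots,\frac1N\}$ and $\sum_i\alpha_i\le1$. They represent the contributions of $n$ ancestors to a genome. Given haplotypes $\sigma_1,\dots,\sigma_n$, put
\[
z=x+\sum_i\alpha_i\xi(\sigma_i)\in\mathcal S,\qquad
Y(z)=\Big(W(z)-W(x),\ \Sigma^{1/2}\nabla W(z),\ \sqrt{\av{a^2}+\av{b^2}}\Big).
\]
Write $Q=|Y(z)|^2=G^2+\Gamma$, where $G=W(z)-W(x)$. Then $Q$ is a form of degree $2$ and size at most $C_*$. The vector $Y$ is affine in each block of $z$. It changes by at most $C\alpha_i$ when one locus of $\sigma_i$ changes, because $|\Sigma^{1/2}c|\le|c|_1$.

Define $\mu_\alpha(t)=(\Et\av{Q^k})^{1/k}$ and $\bar\mu=\max_\alpha\sup_{t\le T}\mu_\alpha(t)<\infty$. For $\alpha=(1)$, $(\frac12)$ and $(\frac12,\frac12)$, the function $G$ equals, respectively,
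\[
a+e,\qquad\tfrac12a+\tfrac14e,\qquad
\tfrac12\big(a(\sigma_1)+a(\sigma_2)\big)+\tfrac14\big(e(\sigma_1)+e(\sigma_2)+b(\sigma_1,\sigma_2)\big).
\]
Hence the three norms in the lemma are at most $C_*\sqrt{\bar\mu}$. It suffices to exclude $\bar\mu>C_1kL$, for a large $C_1=C_1(K)$.

Suppose that $\bar\mu>C_1kL$, and introduce the barriers
\[
\beta_\alpha=\frac{\bar\mu}8\Big(1+\sum_i\big(\alpha_i^2+2\alpha_i-\tfrac1N\big)\Big)\in\Big[\frac{\bar\mu}8,\frac{\bar\mu}2\Big].
\]
At time $0$ the blocks of $z$ are independent and $|Y(x)|^2\le CL$. Lemma \ref{lem:smooth} of the Appendix gives $\mu_\alpha(0)\le CkL<\beta_\alpha$. Since $\beta_\alpha\le\bar\mu/2$, there is a first time at which some $\mu_\alpha$ reaches $\beta_\alpha$. At this time no other barrier is exceeded. It will be shown that the derivative of the $C^1$ function $\Et\av{Q^k}$ is negative there, which is a contradiction. Write $\beta=\beta_\alpha$. The derivative has four parts.

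\emph{Recombination of $\sigma_i$.} Let $\alpha^i$ be obtained from $\alpha$ by splitting $\alpha_i$ into two halves if $\alpha_i>1/N$, and by deleting it if $\alpha_i=1/N$. In both cases
\[
\beta_{\alpha^i}\le\beta-\frac{\bar\mu}8\Big(\frac{\alpha_i^2}2+\frac1N\Big).
\]
Replace $\sigma_i$ by the child of two independent parents. By Lemma \ref{lem:smooth}, the new value of $\|Y\|_{2k}^2$ exceeds by at most $CkL\alpha_i^2$ the value obtained when each parent has weight $\alpha_i/2$. If $\alpha_i=1/N$, remove the two parents one at a time, using
\[
Y(z+\omega\xi)=Y(z)+\omega\big(\nabla W(z)\cdot\xi,\ \Sigma^{1/2}J\xi,\ 0\big)+\omega^2(e,0,0),\qquad\omega=\frac1{2N}.
\]
The middle term is conditionally centred. By \eqref{holder} and Lemma \ref{lem:smooth}, each removal costs at most $C_*k\bar\mu/N^2$ in the squared norm. In both cases, for large $B_0$ and $C_1$, the new value of $\|Y\|^2_{2k}$ is at most
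\[
\beta_{\alpha^i}+CkL\alpha_i^2+\frac{C_*k\bar\mu}{N^2}\le\beta-\frac{\bar\mu}{16N}\le\beta\Big(1-\frac1{8N}\Big).
\]
Recombination of the $n$ ancestors therefore contributes at most $-\gamma_0n\rho\beta^k$, where $\gamma_0=1-\ee^{-1/(16B_0)}$.

\emph{Selection and mutation of $\sigma_i$.} Selection contributes at most $\eta n\rho\beta^k$ in total. Take $\eta\le\gamma_0/2$. Mutation contributes at most
\[
\sum_iCLk\alpha_i(\sqrt\beta+C)^{2k-1}\le C\sqrt{kL}\,\beta^k .
\]

\emph{Dependence of $Q$ on $p$.} This part is $k\Et\av{Q^{k-1}\dot Q}$. Since $\dot z=(1-\sum_i\alpha_i)\dot x$, the bound \eqref{xdot} shows that $|\dot G|$ and $|\Sigma^{1/2}J\dot x|$ are at most $CL+2\Lambda\sqrt{L\Gamma}$. For the second quantity, take $c=J\xi$ and average the square. Now
\[
\Gamma=\nabla W(z)\cdot\Sigma\nabla W(z)+\nabla W(x)\cdot\Sigma\nabla W(x)+\tr(J\Sigma J\Sigma),
\]
so \eqref{Sigmadot} yields
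\[
\dot\Gamma\le-\frac\rho3\Gamma+C\rho L+4\sqrt\Gamma\big(CL+2\Lambda\sqrt{L\Gamma}\big)\le-\frac\rho4\Gamma+C\rho L .
\]
By Young's inequality, $\dot Q\le-\rho\Gamma/8+C\rho L+C\Lambda^2LG^2/\rho$. This part is thus at most $(C/C_1+C\Lambda^2/C_0^2)\rho\beta^k$. When $n=0$ one has $Q=\Gamma$, and there is an additional term $-k\rho\beta^k/8$.

\emph{Genetic drift.} By the product rule, $\partial^2\av{Q^k}(\tau)$ is a signed sum of at most $C_*N^2$ terms. Each is the integral of a product of $k$ factors among $Q$, $\partial Q$, $\partial^2Q$, with at most two of the $\sigma_i$ replaced by $\tau$. By \eqref{holder}, this part is at most $C_*N^2(C_*\bar\mu)^k$. This is at most $\sqrt L\,\beta^k$ if $c_*$ is small.

For large $C_1$ and $C_0$, the sum of the four parts is negative, both for $n\ge1$ and for $n=0$.
\end{proof}

\paragraph{Step 3. Pathwise bounds and proof of (ii).}
Call an event \emph{negligible} if its probability under $\Pt$ is at most $C\rho^{-50}$.

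\begin{lemma}\label{lem:relax}
Let $F$ be a polynomial in $p$ with $F(p_0)\le0$ and $\|\partial F\|_{360}+\|\partial^2F\|_{360}\le C\log^2L$ for $t\le T$. Suppose that, before a stopping time $\zeta\le T$, one has $\dot F\le-\rho F/8$ whenever $F>0$. Then $\sup_{t\le\zeta}F(p_t)\le\rho^{-1/3}$ outside a negligible event.
\end{lemma}

\begin{proof}
Let $j=360$. By Young's inequality, before $\zeta$ the drift of $F_+^j$ is at most
\[
-\frac{j\rho}8F_+^j+jF_+^{j-1}\av{|\partial^2F|}+j^2F_+^{j-2}\av{(\partial F)^2}
\le C\rho^{1-j/2}\av{|\partial F|^j+|\partial^2F|^j}.
\]
By optional stopping, $F$ reaches $\rho^{-1/3}$ with probability at most $C\rho^{1-j/6}\log^{2j}L$. The claim follows since $L\le\rho^2$.
\end{proof}

\emph{Fourth moments.} For a trait, let $S=\av{a^4}+\av{b^4}+\av{e^4}$. Given two parents $\sigma,\sigma'$, the values of $a$, $b(\cdot,\tau)$ and $e$ at their child have conditional means
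\begin{equation}\label{child}
\frac{a(\sigma)+a(\sigma')}2,\qquad\frac{b(\sigma,\tau)+b(\sigma',\tau)}2,\qquad\frac{e(\sigma)+e(\sigma')+b(\sigma,\sigma')}4 .
\end{equation}
Their conditional central fourth moments are at most $CL^2$, by Lemma \ref{lem:smooth}. Since $a$ and $b(\cdot,\tau)$ are centred, the fourth moments of the expressions in \eqref{child} are at most $\frac12\av{a^4}$, $\frac12\av{b^4}$ and $\frac{27}{256}(2\av{e^4}+\av{b^4})$. The inequality $(y+y')^4\le\frac54y^4+C_*y'^4$ then gives $\mathcal RS\le-\frac38S+CL^2$.

By \eqref{holder}, $\av{s\,\partial S}\le C_*\eta\rho S$. A mutation changes each factor of a form by at most $C$, so $\av{A\,\partial S}\le CL(1+S^{3/4})\le C\sqrt L(S+L^2)$. For small $\eta$ it follows that
\[
\dot S\le-\frac\rho8(S-C_2L^2),
\]
where $C_2=C_2(K)$ does not depend on $\Lambda$. Take $C_2$ so large that also $S(p_0)\le C_2L^2$. By Lemma \ref{lem:moments} and \eqref{holder}, Lemma \ref{lem:relax} applies to $S/L^2-C_2$. Outside a negligible event,
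\begin{equation}\label{S}
S(p_t)\le(C_2+1)L^2,\qquad t\le T .
\end{equation}
Fix $\Lambda^2=4\sqrt{C_2+1}$. Then \eqref{S}, for the trait $V$, implies $\av{\bar V^2}\le\Lambda^2L$.

\emph{Removal of the truncation.} By Lemma \ref{lem:moments} and Markov's inequality,
\[
\Et\,p_t(|\bar V|>\eta\rho/2)\le\big(CL\log L/\rho^2\big)^k\le\rho^{-50}.
\]
For the last step, the base is at most $C/C_0^2$ when $\rho\le L$, and at most $\rho^{-1/2}$ when $\rho>L$. Since $|s|+|\bar V|\le CL$, the relative entropy of $\Pt$ with respect to $\Pp$ is
\[
\frac12\Et\int_0^T\av{(s-\bar V)^2}\,\ud t\le CL^2\rho^{-50}.
\]
Pinsker's inequality gives
\begin{equation}\label{TV}
\|\Pt-\Pp\|_{\mathrm{TV}}\le C\rho^{-20}.
\end{equation}

\emph{Linkage disequilibria.} Let $F$ be the integral of a product of two or three coordinates of $\xi$ at distinct loci. Then $\mathcal RF$ equals $-F/2$ or $-3F/4$. The functions $\partial F$, $\partial^2F$ and $A\,\partial F$ are bounded by $C$, and $|\av{s\,\partial F}|\le C\sqrt L$. Lemma \ref{lem:relax} applies to $\pm F-C\sqrt L/\rho$. Expand a function $f$ of at most three loci in such products. Outside $CL^3$ negligible events, for all such $f$ and all $t\le T$,
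\begin{equation}\label{local}
\Big|\av f-\int f\,\ud\Pi_x\Big|\le C\varepsilon\max|f| .
\end{equation}

\emph{Components of the covariance.} From \eqref{child},
\begin{gather*}
\mathcal Rq_1=-\tfrac12q_1+g_1,\qquad\mathcal Rq_2=-\tfrac34q_2+g_2,\qquad\mathcal Rq_3=-q_3+g_3,\qquad\mathcal Rq_4=-q_4,\\
\mathcal Rq_5=-\tfrac78q_5+\tfrac1{16}q_3+\tfrac18q_4+g_5,
\end{gather*}
where the $g_i$ come from the conditional covariances given the parents. Given the parents the loci are independent, so only pairs of terms that share a locus contribute to $g_i$. By \eqref{K}, each $g_i$ is \emph{local} in the following sense. It is a linear combination, with coefficients of total absolute value at most $CL$, of products of at most $C$ factors $\av f$, where $|f|\le1$ and $f$ depends on at most three loci of one haplotype. The functions $p\mapsto q_i(\Pi_x)$ are also local, and $\mathcal R$ annihilates them.

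Put $d_i=q_i(p)-q_i(\Pi_x)$. Since $R\Pi_x=\Pi_x$, the right-hand sides above vanish at $\Pi_x$. Hence, while \eqref{local} holds, the $d_i$ satisfy the same five equations with each $g_i$ replaced by $O(L\varepsilon)$. While \eqref{S} holds for both traits, \eqref{s} and \eqref{holder} give $|\av{(A+s)\partial d_i}|\le CL^{3/2}\le C\rho L\varepsilon$. Apply Lemma \ref{lem:relax} to $\pm d_i/L-C\varepsilon$, first for $i\le4$ and then for $i=5$, stopping when an earlier bound fails. Together with \eqref{TV} and \eqref{local}, this proves (ii).

\paragraph{Step 4. The error summed over all loci.}
From now on the trait is $V$. Let $\|\Sigma\|_{\mathrm{op}}$ be the operator norm. The first claim is that
\begin{equation}\label{op}
\Et\|\Sigma\|_{\mathrm{op}}^2\le C\rho^2,\qquad t\le T .
\end{equation}
For $j\ge2$, the formulas for $\partial\Sigma$ and $\partial^2\Sigma$ give
\[
\av{\partial^2\tr\Sigma^j}\le j\sum_{i=0}^{j-2}\av{(\xi\cdot\Sigma^i\xi)(\xi\cdot\Sigma^{j-2-i}\xi)}
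\le j^2\av{|\xi|^2\,\xi\cdot\Sigma^{j-2}\xi}\le2j^2L\tr\Sigma^{j-1}.
\]
The middle step is H\"older's inequality in an eigenbasis of $\Sigma$. By \eqref{Sigmadot}, the moments $m_j=\Et\tr\Sigma^j$ satisfy $m_j'\le-j\rho\,m_j/3+(j\rho+j^2L)m_{j-1}$. Since $m_1\le L$ and $m_j(0)\le L$, induction gives $m_j\le L(3+3jL/\rho)^{j-1}$. Taking $j=\lceil\log L\rceil$ proves \eqref{op}, because $L\log L\le\rho^2$.

\begin{lemma}\label{lem:energy}
Let $f_t$ be a progressively measurable function on $\mathcal H$ with $\av{f_t^2}\le H^2$, where $H$ is a constant. Put $\Theta_t=\int_0^t\av{\xi f_u}\ud u$. Then
\[
\mathcal E:=\Et\sum_{i=1}^M\sup_{t\le T}\Theta_i(t)^2\le CH^2 .
\]
\end{lemma}

\begin{proof}
Let $\Theta^+$ and $\Theta^-$ be the coordinatewise running maximum and minimum of $\Theta$, and put $c=4\Theta-\Theta^+-\Theta^-$. As in the pathwise proof of Doob's inequality \cite{ABPST}, integration by parts gives
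\[
\int_0^T(2\Theta_i-\Theta_i^\pm)\,\ud\Theta_i=\big(\Theta_i(T)-\tfrac12\Theta_i^\pm(T)\big)^2+\tfrac14\Theta_i^\pm(T)^2 .
\]
Therefore, with $Z=c\cdot\Sigma c$,
\begin{equation}\label{en}
\mathcal E\le4\Et\int_0^T\av{(c\cdot\xi)f}\,\ud t\le4H\,\Et\int_0^T\sqrt Z\,\ud t .
\end{equation}
The process $c$ is absolutely continuous, and $|c'|\le6|\Theta'|\le6H\|\Sigma\|_{\mathrm{op}}^{1/2}$. By \eqref{Sigmadot} and $\partial^2\Sigma\preceq0$, the drift of $Z$ is at most
\[
\rho|c|^2-\frac\rho3Z+12H\|\Sigma\|_{\mathrm{op}}\sqrt Z\le\rho|c|^2-\frac\rho6Z+\frac{C_*H^2}\rho\|\Sigma\|_{\mathrm{op}}^2 .
\]
Since $Z_0=0$ and $Z\ge0$, the bound \eqref{op} yields $\Et\int_0^TZ\,\ud t\le C(\mathcal E+H^2)$. By \eqref{en}, $\mathcal E\le CH(\mathcal E+H^2)^{1/2}$, and the lemma follows.
\end{proof}

The corrector is $\Psi=\av{\xi\phi}$, where $\phi=2a+\frac43e$. The factor $2$ is the cumulative effect of an inherited advantage found by Robertson \cite{Robertson}. Let $\zeta$ be the minimum of $T$ and the first time at which \eqref{S} or \eqref{local} fails. The estimates below hold coordinatewise, before $\zeta$.

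First, $\av{\xi a}=\Sigma\nabla V$, so $\mathcal R\av{\xi a}=-\frac12(\av{\xi a}-D\nabla V)$. Next, in $\av{\xi^{(l)}e}$, the terms of $e$ that do not involve locus $l$ are multiplied by $-\frac34$ under $\mathcal R$. The other terms are multiplied by $-\frac12$, and their sum is $O(\varepsilon)$ by \eqref{K} and \eqref{local}. Thus
\[
\mathcal R\Psi=-\big(\av{\xi V}-D\nabla V\big)+O(\varepsilon).
\]
With $\bar\phi=\phi-\av\phi$, the formulas of Step 1 give $\partial\Psi=\xi\bar\phi+\frac23\Sigma J\xi-\Psi$. Also $A(\xi\bar\phi)=\xi A\phi+\bar\phi\,U\sigma+O(1)$. Consequently,
\[
\av{(A+s)\partial\Psi}=\av{\xi f}+O(\sqrt L),\qquad f=s\bar\phi+A\phi+\tfrac23\,\xi\cdot J\dot x .
\]
Here $\av{f^2}\le CL^2$, by \eqref{s}, \eqref{xdot}, \eqref{S} and $|A\phi|\le CL$. Each coordinate of $\Psi$, $\partial\Psi$ and $\partial^2\Psi$ is built from bounded factors and one form of degree one, so it has norm at most $C\sqrt L$ in $L^2(p)$. It\^o's formula for $\Psi$ now reads
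\[
\rho I_t=\int_0^t\av{\xi f}\,\ud u+\mathcal M_t+O(\rho\varepsilon),\qquad t\le\zeta,
\]
where each coordinate of the martingale $\mathcal M$ has quadratic variation at most $CL$. Apply Lemma \ref{lem:energy} to $f\mathbf 1_{\{t<\zeta\}}$, and Doob's inequality to $\mathcal M$. Since $|I|_\infty\le CL$ always, the stopping can be removed, and \eqref{TV} allows a return to $\Pp$. This gives
\begin{equation}\label{sum}
\E\sum_{i=1}^M\sup_{t\le T}I_i(t)^2\le C\big(L^2/\rho^2+L\varepsilon^2\big)\le CL\varepsilon^2 .
\end{equation}

\paragraph{Step 5. The error at one locus.}
Fix $l$. Let $V^0$ be obtained from $V$ by deleting all terms that involve locus $l$, and let $\Pp^0$ be the law of the haplotype diffusion with fitness $V^0$. Put $I^0_t=\int_0^t\av{\xi^{(l)}V^0}\ud u$.

Add to the model with fitness $V^0$ another $L$ neutral loci, each with the mutation rates and initial frequencies of locus $l$, and start in linkage equilibrium. After doubling $C_0$, the bound \eqref{sum} applies to this model with $2L$ loci. The block of \eqref{I} at each new locus has the law of $I^0$ under $\Pp^0$. Hence $\E^0\sup_{t\le T}|I_t^0|^2\le C\varepsilon^2$.

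Since $|V-V^0|\le K$, Girsanov's theorem gives $\E^0[(\ud\Pp/\ud\Pp^0)^2]\le\ee^{K^2T}$. By the Cauchy-Schwarz inequality, $\E\sup_{t\le T}|I^0_t|\le C\varepsilon$. Finally, the derivative of $I^{(l)}-I^0$ is the integral of $\xi^{(l)}(V-V^0)$ against $p-\Pi_x$. It is $O(\varepsilon)$ while \eqref{local} holds, and it is always bounded by $C$. Therefore
\begin{equation}\label{single}
\max_l\ \E\sup_{t\le T}|I_t^{(l)}|_1\le C\varepsilon .
\end{equation}

\paragraph{Step 6. Duality and proof of (i).}
A function-valued version, in the sense of \cite[Ch.~10]{EK}, of the dual process of \cite{FHK} is used. It has the same four types of jumps, but it needs no stationary distribution. Its state is a list of loci together with a function $f$, as in \eqref{sampling}. The state is identified with the corresponding sampling function $F$. Put $\omega_{lr}=\max_{i,j}|J^{(lr)}_{ij}|$, so that $\sum_r\omega_{lr}\le K^2$. Only the argument of $f$ that is affected is displayed.
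\begin{itemize}
\item \emph{Coalescence.} Each pair of arguments at the same locus is identified at rate $1$.
\item \emph{Mutation.} For each argument $i$, at a locus $l$, at rate $K^2$ the function $f(i)$ becomes $f(i)+K^{-2}\sum_ju^{(l)}_{ij}(f(j)-f(i))$.
\item \emph{Single-branching.} For each argument $i$, at a locus $l$, at rate $2K$ an argument $j$ is added at $l$, and $f(i)$ becomes $f(i)+\frac{h^{(l)}_j+K}{2K}(f(j)-f(i))$.
\item \emph{Double-branching.} For each argument $i$, at a locus $l$, and each $r$, at rate $2\omega_{lr}$ arguments $j$ and $m$ are added at $l$ and $r$, and $f(i)$ becomes $f(i)+\frac{J^{(lr)}_{jm}+\omega_{lr}}{2\omega_{lr}}(f(j)-f(i))$.
\end{itemize}
All jumps preserve $0\le f\le1$. The added constants $K$ and $\omega_{lr}$ cancel by antisymmetry in $i$ and $j$. Hence the generator $\mathcal L^D$ of this chain, applied to $F\mapsto F(x)$, gives $\mathcal LF(x)$ for $x\in\mathcal S$. In a state of order $n$ the total jump rate is at most $Cn^2$. The order increases by at most $2$, at a rate of at most $Cn$. Thus the chain $(F_t)$ does not explode, and the $j$th moment of its largest order on $[0,T]$ is at most $C_jn^j$.

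Let $Z$ be $\mathcal F_{t_0}$-measurable with $|Z|\le1$. Put
\[
m_t(F)=\E[ZF(X_t)],\qquad r_t=m_t-m_{t_0}-\int_{t_0}^t\mathcal L^Dm_u\,\ud u .
\]
The claim is that $|r_t(F)|\le Cn^4\varepsilon$ for $F$ of order $n$. To see this, stop when $|I^{(l_k)}|_1$ reaches $1/n$ for some $k\le n$. By \eqref{single}, this happens before $T$ with probability at most $Cn^2\varepsilon$. Until then, on the segment between $X$ and $X-I$, the derivative of $F$ in directions $c_1,\dots,c_j$ is bounded by $3\prod_{i\le j}\sum_{k\le n}|c_i^{(l_k)}|_1$. The process $X-I$ has drift $UX+D\nabla V(X)$ and covariation $\Sigma\,\ud t$. Apply It\^o's formula to $F(X-I)$. Replacing $X-I$ by $X$ in $F$ and its derivatives costs $Cn^3\varepsilon$ in expectation, by \eqref{single}. Replacing $\Sigma$ by $D$ costs $Cn^2\varepsilon$, by (ii). Removing the stopping costs $Cn^4\varepsilon$, since $|\mathcal LF|\le Cn^2$. This proves the claim.

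The function $m_t-r_t$ has time derivative $\mathcal L^D(m_t-r_t)+\mathcal L^Dr_t$. Dynkin's formula for the dual chain started from $F$ therefore gives
\[
m_t(F)-r_t(F)=\E^D\,m_{t_0}(F_{t-t_0})+\int_{t_0}^t\E^D\,\mathcal L^Dr_u(F_{t-u})\,\ud u .
\]
The integral is $O(n^6\varepsilon)$. The same identity for $\hat X$, for which $r=0$, shows that $P_tF=\E^DF_t$. Taking the supremum over $Z$ proves (i).

It remains to verify (Q1) along a sequence with $L\to\infty$, for which $\varepsilon\to0$. Products of sampling functions are sampling functions, and $P_tF$ is a mixture of sampling functions whose orders have bounded moments. Iterating (i) shows that each fixed mixed moment of $X$, at finitely many times, is within $O(\varepsilon)$ of that of $\hat X$. The blocks of $X-I$ and of $\hat X$ have bounded drift and diffusion coefficients. With \eqref{single}, both families of paths are therefore tight. This gives (Q1), and (Q2) follows from (ii). \qed

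\subsection{Proof of Corollary \ref{cor:kimura}}

Let $e'$ be the epistatic part of the trait with matrix $J'$, and let $F=\av{e'}=\frac12\tr(J'\Sigma)$. Then $\partial F=e'-F$, and
\[
\mathcal GF=-F+\tr(J'U\Sigma)+\Cov_p(e',V)-\frac\rho2F .
\]
The matrices $J'$ and $J'U$ have zero diagonal blocks. On the event of Theorem \ref{thm:upper}(ii), $F$ and $\tr(J'U\Sigma)$ are therefore $O(L\varepsilon)$, and
\[
\Cov_p(e',V)=\av{ae'}+\av{ee'}-\av e\av{e'}=\tfrac12\tr(J'DJD)+O(L\varepsilon).
\]
By Theorem \ref{thm:upper}(ii) again, the martingale part of $F(p_t)$ has expected quadratic variation at most $CL$. Integrate over $[0,T]$ and divide by $L$. The exceptional events contribute at most $C\rho^{-9}$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Choose $y$ with $\kappa+\sqrt w<y<\sqrt{2v}$, and put $\theta=y^2/(2v)<1$. Choose $\gamma>0$ such that
\begin{equation}\label{gamma}
\frac\theta2+5\gamma\le\frac12,\qquad\frac{(y-\kappa)^2}{2w}\ge\frac12+4\gamma .
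\end{equation}
The number $\delta\le\gamma/3$ is then taken small. In this proof $C$ does not depend on $\delta$, whereas $C'$ and $c'$ may do so. Write $\ell=\sqrt{L\log L}$ and $\lambda=\sqrt L\log L$. A term is \emph{negligible} if it is smaller than every power of $1/L$.

By the Markov property, it suffices to find $\Delta\le C\ell/L$ such that, from every $p_0\in\mathcal O$,
\begin{equation}\label{window}
\Pp(p\text{ leaves }\mathcal O\text{ by time }2\Delta)\ge L^{-1/2+\gamma}.
\end{equation}
Fix $p_0\in\mathcal O$, with mean $x_0$. Let $g(z)=\nabla V(z)\cdot Uz$, so that $AV=g$ on $\mathcal H$. The function $g$ is affine in each block and has partial derivatives bounded by $C$.

One has $\av V=V(X)+\av e$. The process $V(X)$ has drift $g(X)+\av{aV}+\av e$ and quadratic variation $\int\av{a^2}\ud t$. By the exponential martingale inequality, except with negligible probability,
\begin{equation}\label{mean}
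\av V\le V(x_0)+\big(g(x_0)+(w+C\delta)L\big)t+C\sqrt L
\end{equation}
for all $t\le L^{-1/3}$ before the exit from $\mathcal O$. Let $\zeta$ be the first time at which $p$ leaves $\mathcal O$ or \eqref{mean} fails. It is enough to prove that $\Pp(\zeta\le\Delta)\ge L^{-1/2+2\gamma}$. Define two sets of haplotypes,
\[
B=\{V\ge V(x_0)+y\ell,\ g\ge g(x_0)-\delta L\},\qquad G=\{V\ge V(x_0)-\lambda\}.
\]

\paragraph{Step 1. A fit recombinant.}
Let $n$ be a large power of $2$, depending on $\delta$. Sample $n$ founders independently from $p_0$, and recombine them along a complete binary pedigree. Let $\sigma,\sigma'$ be the two parents of the final child, and put $\bar\sigma=(\sigma+\sigma')/2$. The claim is that
\begin{equation}\label{pedigree}
\E\Big[\min\big(L^{-1/2},\Pi_{\bar\sigma}(B)\big);\ \text{all ancestors of the child lie in }G\Big]\ge L^{-(1+\theta)/2-C\delta}.
\end{equation}

Let $z',z''$ be the means of the two halves of the founders. If $n$ is large, then by Chebyshev's inequality the following holds with probability at least $1/2$: $|z'-x_0|_1+|z''-x_0|_1\le\delta^2L$, and all values of $|a|$, $|b|$, $|e|$ among the founders are at most $C'\sqrt L$. Condition on such founders. Each member of the pedigree then has a law $\Pi_z$, where $z$ is an average of founders, so that $|V(z)-V(x_0)|\le C'\sqrt L$. By the bounded differences inequality \cite{McD}, the probability that some ancestor lies outside $G$ is negligible. So is the probability that the child has $g<g(x_0)-\delta L$.

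Let $s_1^2$ be the variance of $V(\bar\sigma)$, and let $s_2^2$ be the mean of $\Var_{\Pi_{\bar\sigma}}V$. Both are sums over pairs of terms of $V$ that share a locus. By \eqref{K}, their partial derivatives in $z',z''$ are bounded by $C$. At $z'=z''=x^*$ they equal $\omega v^*L$ and $(1-\omega)v^*L$, where
\[
v^*=v_A(x^*)+v_E(x^*)\ge v,\qquad\omega=\frac{v_A(x^*)/2+v_E(x^*)/4}{v^*}\in\Big[\frac14,\frac12\Big].
\]
The actual values differ from these by at most $C\delta L$. By bounded differences again, $\Var_{\Pi_{\bar\sigma}}V\ge s_2^2-\delta L$ except with negligible probability.

Lemma \ref{lem:md} of the Appendix shows that $V(\bar\sigma)\ge V(x_0)+\omega y\ell$ with probability at least $L^{-\omega\theta-C\delta}$. Given such a $\bar\sigma$, for which the variance bound also holds, the same lemma shows that the child has $V\ge V(x_0)+y\ell$ with probability at least $L^{-(1-\omega)\theta-C\delta}$. Since $\max(\omega\theta+\frac12,\theta)\le(1+\theta)/2$, the claim \eqref{pedigree} follows.

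\paragraph{Step 2. Establishment.}
For $E\subset\mathcal H$, let $\chi_E=\exp(-d(\cdot,E)\log L/\sqrt L)$, where $d$ is the Hamming distance. Put $t_1=1/\lambda$, and let $\zeta_1$ be the first time at which $\av{\chi_B}\ge L^{-1/2-\gamma}$. The claim is that
\begin{equation}\label{seed}
\Pp(\zeta\wedge\zeta_1\le t_1)\ge L^{-\theta/2-\gamma}.
\end{equation}
It may be assumed that $\zeta_1>0$.

For a function $f$ of several haplotypes, let $R_if$ be its expectation when the $i$th argument is replaced by the child of two new arguments. Let $\Phi_{ii'}f$ be obtained by identifying two arguments. Then
\[
\mathcal G\av f=\sum_i\av{(A_i+V(\sigma_i)-\av V)f}+\rho\sum_i\big(\av{R_if}-\av f\big)+\sum_{i<i'}\big(\av{\Phi_{ii'}f}-\av f\big).
\]
Call $f$ \emph{regular} if it has at most $C'$ arguments, if $0<f\le\chi_G(\sigma_i)$ for each $i$, and if a change at one locus of one argument alters $\log f$ by at most $C'\log L/\sqrt L$. In this case $A_if\ge-C'\lambda f$, and $f$ is negligible wherever $V(\sigma_i)<V(x_0)-2\lambda$. So, before $\zeta\wedge t_1$ and up to a negligible term,
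\begin{equation}\label{regular}
\mathcal G\av f\ge-C'\lambda\av f+\sqrt L\sum_i\av{R_if}+\sum_{i<i'}\av{\Phi_{ii'}f}.
\end{equation}

A chain of functionals is now built, in which $j=\lceil1/\gamma\rceil$ lineages first coalesce and then split along the pedigree. For $0\le i<j$, put
\[
F_i=\Big(\sqrt L\,\av{\chi_B^{2^i}}\Big)^{j-i}.
\]
Let $f_1=\chi_B^{2^{j-1}}$. Perform the $n-1$ splits of the pedigree one at a time, starting from the child. If the $r$th split replaces argument $i$ by the parents $\tau,\tau'$, put
\[
f_{r+1}=\min\big(L^{-1/2},R_if_r\big)\chi_G(\tau)\chi_G(\tau'),\qquad F_{j-1+r}=\sqrt L\,\av{f_{r+1}} .
\]
Let $m=j+n-2$ be the last index, and set $F_{m+1}=0$. All the integrands are regular. By \eqref{regular}, up to negligible terms,
\[
\mathcal GF_i\ge-C'\lambda F_i+\sqrt L\,F_{i+1},\qquad0\le i\le m .
\]
Hence, up to a negligible error,
\[
\ee^{C'\lambda t}\sum_{i=0}^m\frac{\big(\sqrt L(t_1-t)\big)^i}{i!}F_i(p_t)
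\]
is a submartingale until $\zeta\wedge\zeta_1\wedge t_1$. It is bounded by $C'$ on this interval, since every $F_i\le1$ there. If $\zeta\wedge\zeta_1>t_1$, its final value is at most $C'L^{-j\gamma}\le C'/L$. By \eqref{pedigree}, its initial value is at least $c'(\log L)^{-m}L^{-\theta/2-C\delta}$. For small $\delta$, optional stopping proves \eqref{seed}.

\paragraph{Step 3. Growth.}
Let $C_3$ be such that $|Ag|\le(C_3-1)L$. Define
\begin{gather*}
V_t^*=V(x_0)+(y-\delta)\ell+\big(g(x_0)-4\delta L\big)t,\qquad g_t^*=g(x_0)-2\delta L-C_3Lt,\\
\psi_t=\Big(1-\ee^{(V_t^*-V)/\sqrt L}-\ee^{(g_t^*-g)/\sqrt L}\Big)_+ .
\end{gather*}
Let $t\le L^{-1/3}$. Where $\psi_t>0$, one has $V>V_t^*$ and $g>g(x_0)-3\delta L$. There, the operator $\partial_t+A$ multiplies the two exponentials by
\[
\frac{g(x_0)-4\delta L-g}{\sqrt L}+O(1)\qquad\text{and}\qquad\frac{-C_3L-Ag}{\sqrt L}+O(1),
\]
and both factors are negative. It follows that $(\partial_t+A)\psi_t\ge0$ on all of $\mathcal H$, for almost every $t$. By \eqref{mean}, before $\zeta$ and where $\psi_t>0$,
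\[
V-\av V-\rho\ge r_t:=y'\ell-w'Lt,\qquad y'=y-\kappa-2\delta,\quad w'=w+C\delta .
\]
Define $\Delta=y'\ell/(w'L)$ and $\bar r_t=\int_0^tr_u\ud u$. By \eqref{gamma}, $\bar r_\Delta\ge(\frac12+3\gamma)\log L$ for small $\delta$.

Before $\zeta\wedge\Delta$, the process $Z_t=\av{\psi_t}\in[0,1]$ has drift at least $r_tZ_t$, and its quadratic variation grows at rate at most $Z_t$. Put
\[
\frac1{\vartheta_t}=\ee^{\bar r_t}\Big(\Delta-\frac12\int_0^t\ee^{-\bar r_u}\ud u\Big)\in\Big[\tfrac12\Delta\,\ee^{\bar r_t},\ \Delta\,\ee^{\bar r_t}\Big].
\]
Then $\vartheta'=-r\vartheta+\vartheta^2/2$, so $1-\ee^{-\vartheta_tZ_t}$ is a submartingale until $\zeta\wedge\Delta$. At time $\Delta$ it is at most $\vartheta_\Delta\le L^{-3\gamma}$.

Suppose that $\zeta_1\le t_1$ and $\zeta_1<\zeta$. At time $\zeta_1$, a mass of at least $L^{-1/2-\gamma}-L^{-1}$ lies within distance $\sqrt L$ of $B$, and $\psi_{\zeta_1}\ge1/2$ there. Also $\vartheta_{\zeta_1}\ge1/(2\Delta)$. The submartingale is therefore at least $2L^{-2\gamma}$ at time $\zeta_1$, and optional stopping gives
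\[
\Pp(\zeta\le\Delta\mid\mathcal F_{\zeta_1})\ge2L^{-2\gamma}-L^{-3\gamma}\ge L^{-2\gamma}.
\]
With \eqref{seed} and \eqref{gamma}, this yields $\Pp(\zeta\le\Delta)\ge L^{-\theta/2-3\gamma}\ge L^{-1/2+2\gamma}$. This proves \eqref{window} and the theorem. \qed

\subsection{Proof of Corollary \ref{cor:lower}}

Choose $w>\bar v_A$ and $v<\bar v_A+\bar v_E$ with $\kappa+\sqrt w<\sqrt{2v}$. Take $\Lambda>\bar v_A+3\bar v_E$ and $x^*=x$, and let $\delta$ be given by Theorem \ref{thm:lower}. Suppose that (Q1) and (Q2) hold. By (Q1), $\max_l\E\sup_{t\le L^{-\delta}}|X_t^{(l)}-x^{(l)}|_1\to0$. Hence $\sup_{t\le L^{-\delta}}|X_t-x|_1/L\to0$ in probability. The components of $\mathbf q(\Pi_z)$ have bounded partial derivatives in $z$. By (Q2), $\mathbf q(p_t)/L$ therefore converges to $(\bar v_A,0,2\bar v_E,0,\bar v_E)$ in probability, uniformly for $t\le L^{-\delta}$. So $p_t$ stays in $\mathcal O$ on this interval with probability tending to one, which contradicts Theorem \ref{thm:lower}. \qed

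\section{Two alleles, with additive or pairwise selection and no mutation}\label{example}

Let each locus have two alleles, coded by $s_l=\pm1$. Assume that there is no mutation and that $p_0$ is uniform.

For $V=\sum_ls_l$ one has $\bar v_A=1$ and $\bar v_E=0$. If $\rho\ge C_0\sqrt{L\log L}$, any fixed number of loci evolve asymptotically as independent Wright-Fisher diffusions with selection, and the fitness variance stays close to its linkage equilibrium value. If $\rho=\kappa\sqrt{L\log L}$ with $0<\kappa<\sqrt2-1$, at least one of these two statements is false.

For even $L$ and $V=\sum_{i\le L/2}s_{2i-1}s_{2i}$ one has $\bar v_A=0$, $\bar v_E=1/2$ and $\kappa_*=1$. This example shows that Theorem \ref{thm:upper} has no deterministic counterpart. Delete the first term of \eqref{gen}. By symmetry, all allele frequencies then stay equal to $1/2$, and so $\av V=\sum_i\Cov_p(s_{2i-1},s_{2i})$. The haplotype $\sigma^+$ with all $s_l=1$ satisfies
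\[
\frac{\ud}{\ud t}\log p_t(\sigma^+)\ge\frac L2-\av V-\rho,\qquad p_0(\sigma^+)=2^{-L}.
\]
Since $p_8(\sigma^+)\le1$, for every $\rho\le L/4$,
\[
\frac18\int_0^8\av V\,\ud t\ge\frac L4-\frac{L\log2}8\ge\frac L8 .
\]
The covariance within a pair is thus at least $1/4$ on average. With genetic drift, Theorem \ref{thm:upper} shows that all these covariances tend to zero as soon as $\rho\ge C_0\sqrt{L\log L}$. Throughout the range $C_0\sqrt{L\log L}\le\rho\le L/4$, it is therefore genetic drift that maintains quasi-linkage equilibrium.

\section{Appendix}

The first lemma is a known consequence of the uniform smoothness of $L^r$, see \cite{Pinelis,Rio}. The second is a standard moderate deviation bound. Short proofs are given for completeness.

\begin{lemma}\label{lem:smooth}
Let $r\ge2$ be even, and let $Y,Y'$ be bounded random vectors with $\E[Y'\mid Y]=0$. Then
\[
\|Y+Y'\|_r^2\le\|Y\|_r^2+(r-1)\|Y'\|_r^2 .
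\]
Suppose further that, given a $\sigma$-field, $z\in\mathcal S$ has independent blocks and mean $\bar z$. Let $Y(\cdot)$ be a bounded function that is measurable with respect to this $\sigma$-field, is affine in each block, and changes by at most $d$ when one block of $z$ varies over its range. Then $\|Y(z)\|_r^2\le\|Y(\bar z)\|_r^2+rLd^2$.
\end{lemma}

\begin{proof}
The case $Y=0$ is trivial. Otherwise $\varphi(t)=\E|Y+tY'|^r$ is positive, and $\varphi'(0)=0$. H\"older's inequality gives $\varphi''\le r(r-1)\varphi^{1-2/r}\|Y'\|_r^2$. Hence $(\varphi^{2/r})''\le2(r-1)\|Y'\|_r^2$, which proves the first claim. For the second, reveal the blocks one at a time and apply the first claim to each martingale increment.
\end{proof}

\begin{lemma}\label{lem:md}
Let $z\in\mathcal S$ have independent blocks, and let $\Var V(z)=vL$. As $L\to\infty$, uniformly for $v$ and $y$ in compact subsets of $(0,\infty)$,
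\[
\Pp\big(V(z)\ge\E V(z)+y\sqrt{L\log L}\big)\ge L^{-y^2/(2v)-o(1)} .
\]
\end{lemma}

\begin{proof}
Reveal the blocks one at a time. This writes $Z=V(z)-\E V(z)$ as a sum of $L$ martingale increments bounded by $2K$. Let $\Gamma$ be the sum of their conditional variances. It has mean $vL$, and by \eqref{K} it changes by at most $C$ when one block changes. Hence $\Pp(|\Gamma-vL|>L^{2/3})\le2\exp(-L^{1/3}/C)$.

For $t=O(\sqrt{\log L/L})$, expanding the conditional moment generating functions gives $\E\exp(tZ-t^2\Gamma/2)=\exp(O(|t|^3L))\to1$, and also $\E\,\ee^{2tZ}\le L^{O(1)}$. By the Cauchy-Schwarz inequality, the event $|\Gamma-vL|>L^{2/3}$ can be discarded. Thus $\log\E\,\ee^{tZ}=t^2vL/2+o(1)$. Along any sequence on which $v$ and $y$ converge, the G\"artner-Ellis theorem \cite[Thm~2.3.6]{DZ} shows that $Z/\sqrt{L\log L}$ satisfies a large deviation principle with speed $\log L$ and rate function $y\mapsto y^2/(2v)$. The lemma follows.
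\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABPST} Acciaio B, Beiglb\"ock M, Penkner F, Schachermayer W, Temme J (2013) A trajectorial interpretation of Doob's martingale inequalities. Ann Appl Probab 23:1494--1505
\bibitem{Alberti} Alberti F (2023) Asymptotic sampling distributions made easy: loose linkage in the ancestral recombination graph. arXiv:2301.07394
\bibitem{AEK} Aurell E, Ekeberg M, Koski T (2019) On a multilocus Wright-Fisher model with mutation and a Svirezhev-Shahshahani gradient-like selection dynamics. arXiv:1906.00716
\bibitem{BS} Bhaskar A, Song YS (2012) Closed-form asymptotic sampling distributions under the coalescent with recombination for an arbitrary number of loci. Adv Appl Probab 44:391--407
\bibitem{CLS} Courau P, Lambert A, Schertzer E (2025) The gene's-eye view of quantitative genetics. arXiv:2502.12831
\bibitem{Dawson} Dawson DA (1978) Geostochastic calculus. Canad J Statist 6:143--168
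\bibitem{DZ} Dembo A, Zeitouni O (1998) Large deviations techniques and applications, 2nd edn. Springer
\bibitem{EL} Etheridge AM, Lemaire S (2011) Diffusion approximation of a multilocus model with assortative mating. Electron J Probab 16. arXiv:1101.5485
\bibitem{Ethier} Ethier SN (1976) A class of degenerate diffusion processes occurring in population genetics. Comm Pure Appl Math 29:483--493
\bibitem{EK} Ethier SN, Kurtz TG (1986) Markov processes: characterization and convergence. Wiley
\bibitem{EN} Ethier SN, Nagylaki T (1989) Diffusion approximations of the two-locus Wright-Fisher model. J Math Biol 27:17--28
\bibitem{FHK} Favero M, Hult H, Koski T (2019) A dual process for the coupled Wright-Fisher diffusion. arXiv:1906.02668
\bibitem{JFS} Jenkins PA, Fearnhead P, Song YS (2015) Tractable diffusion and coalescent processes for weakly correlated loci. Electron J Probab 20. arXiv:1405.6863
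\bibitem{Kimura} Kimura M (1965) Attainment of quasi linkage equilibrium when gene frequencies are changing by natural selection. Genetics 52:875--890
\bibitem{McD} McDiarmid C (1989) On the method of bounded differences. In: Surveys in combinatorics, Cambridge University Press, pp 148--188
\bibitem{NHB} Nagylaki T, Hofbauer J, Brunovsk\'y P (1999) Convergence of multilocus systems under weak epistasis or weak selection. J Math Biol 38:103--133
\bibitem{NS09} Neher RA, Shraiman BI (2009) Competition between recombination and epistasis can cause a transition from allele to genotype selection. Proc Natl Acad Sci USA 106:6866--6871
\bibitem{NS11} Neher RA, Shraiman BI (2011) Statistical genetics and evolution of quantitative traits. Rev Mod Phys 83:1283--1300
\bibitem{NVMS} Neher RA, Vucelja M, M\'ezard M, Shraiman BI (2013) Emergence of clones in sexual populations. J Stat Mech P01008. arXiv:1205.2059
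\bibitem{Pinelis} Pinelis I (1994) Optimum bounds for the distributions of martingales in Banach spaces. Ann Probab 22:1679--1706
\bibitem{Rio} Rio E (2009) Moment inequalities for sums of dependent random variables under projective conditions. J Theor Probab 22:146--163
\bibitem{Robertson} Robertson A (1961) Inbreeding in artificial selection programmes. Genet Res 2:189--194
\bibitem{Skwark} Skwark MJ et al (2017) Interacting networks of resistance, virulence and core machinery genes identified by genome-wide epistasis analysis. PLoS Genet 13:e1006508
\bibitem{ZA} Zeng HL, Aurell E (2020) Inferring genetic fitness from genomic data. Phys Rev E 101:052409
\end{thebibliography}

\end{document}
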